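\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Main Theorem 1}
\newtheorem*{thmB}{Main Theorem 2}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LW}{\mathbf{L}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Wsb}{\W_{\mathsf{sb}}}
\newcommand{\Wpr}{\W_{\mathsf{pr}}}
\newcommand{\Wspr}{\W_{\mathsf{spr}}}
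\newcommand{\ee}{\mathsf{e}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ket}[1]{|{#1}\rangle}

\title[Correspondences of categories via a Heisenberg twist]
{Subregular $\W$-algebras and principal $\W$-superalgebras:
correspondences of categories via a Heisenberg twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutzig, Genra, Nakatsuka and Sato showed that relative semi-infinite
cohomology identifies the logarithmic intertwining operators of the
subregular $\W$-algebra of $\sll_n$ with those of the principal
$\W$-superalgebra of $\sll_{1|n}$. We give a short proof. The cohomology
functor does not change the vector space underlying a module, and it
multiplies an intertwining operator by two explicit exponentials of
Heisenberg modes. The functor in the opposite direction multiplies it by
their inverses. The argument also covers the level at which the Heisenberg
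field degenerates. We then recover the simple modules and the fusion rings
in the rational case.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ be an integer and $\kappa$ a non-zero complex number. Quantum
Hamiltonian reduction \cite{KRW} produces from these data a subregular
$\W$-algebra and a principal $\W$-superalgebra,
\[
\W^+=\W^{\kappa-n}(\sll_n,f_{\mathrm{sub}}),\qquad
\W^-=\W^{\frac1\kappa-(n-1)}(\sll_{1|n},f_{\mathrm{prin}}).
\]
They contain Heisenberg fields $H^\pm$. The eigenvalues of the zero mode,
which we call charges, are the integers, and the level of $H^\pm$ is
\[
\varepsilon_\pm=\pm(\gamma_\pm-1),\qquad
\gamma_\pm=\Big(\frac{n-1}{n}\kappa\Big)^{\pm1}.
\]
Creutzig, Genra and Nakatsuka \cite{CGN} realized each of the two algebras as
a Heisenberg coset of the other one tensored with a rank one lattice vertex
superalgebra. For $n=2$ these are the Kazama--Suzuki construction of the
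$\mathcal N=2$ superconformal algebra and its inverse \cite{FST}.

Starting from these cosets, Creutzig, Genra, Nakatsuka and Sato \cite{CGNS}
compared the representations of $\W^+$ and $\W^-$. Their first main theorem
gives the fusion rings at the rational levels. The second compares
intertwining operators at general levels. In this paper we derive the second
theorem from a single formula, and then use it in the proof of the first.

\subsection{Results}
We keep the numbering of the two theorems of \cite{CGNS}. No statement of that
paper is used in our proofs.

\subsubsection{Fusion rings in the rational case}
Let $r\geq0$ be an integer such that $\kappa=\frac{n+r}{n-1}$ is in lowest
terms,\footnote{This is the condition $\gcd(n-1,r+1)=1$ of \cite[\S4]{CGNS}.
In the introduction of that paper, $\gcd(n+r,r-1)$ should read
$\gcd(n+r,n-1)$.}
and let $\Wsb$ and $\Wspr$ be the simple quotients of $\W^+$ and $\W^-$.
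We write $P_+^r(n)$ for the set of highest weights of the simple
$L_r(\sll_n)$-modules $L(\nu)$, and $\pi_{P/Q}(\nu)\in\Z_n$ for the class of
$\nu$ modulo the root lattice. The letter $\K$ denotes fusion rings.

\begin{thmA}
\textup{(1)} The simple $\Wsb$-modules are in bijection with $P_+^r(n)$, and
the bijection induces a ring isomorphism $\K(\Wsb)\simeq\K(L_r(\sll_n))$.\\
\textup{(2)} The simple $\Wspr$-modules, up to parity, are in bijection with
\[
\big\{(\nu,a)\in P_+^r(n)\times\Z_{n(n+r)}\ \big|\
\pi_{P/Q}(\nu)=a\in\Z_n\big\}\big/\Z_n,
\]
and the bijection induces a ring isomorphism
\[
\K(\Wspr)\simeq\Big(\K(L_r(\sll_n))\underset{\Z[\Z_n]}{\otimes}
\Z[\Z_{n(n+r)}]\Big)^{\Z_n}.
\]
\end{thmA}

In (2) the generator of $\Z_n$ fuses $L(\nu)$ with $L(r\varpi_1)$ and adds
$n+r$ to $a$. The tensor product identifies the pairs in one orbit, and the
superscript selects the span of the pairs with $\pi_{P/Q}(\nu)=a$. For even
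$n$, part (1) goes back to Arakawa and van Ekeren \cite{AvE2}.

\subsubsection{Intertwining operators at arbitrary level}
Let $\Cat_\lambda(\W^\pm)$ be the category of weight modules with charges in
$\lambda+\Z$, see \S\ref{sec:weight}. Relative semi-infinite cohomology gives
functors
\[
\HH_\lambda\colon\Cat_\lambda(\W^\pm)\to\Cat_{\lambda/\gamma_\pm}(\W^\mp),
\qquad(\lambda\in\C),
\]
which also act on intertwining operators, see \S\ref{sec:functor}.

\begin{thmB}
Let $\kappa\neq0$. The functors $\HH_\lambda$ are equivalences. Let
$\lambda_3=\lambda_1+\lambda_2$ and let $M_i$ be an object of
$\Cat_{\lambda_i}(\W^\pm)$ for $i=1,2,3$.\\
\textup{(1)} The functors induce an isomorphism of superspaces of logarithmic
intertwining operators
\[
I_{\W^\pm}\binom{M_3}{M_1\ M_2}\xrightarrow{\ \simeq\ }
I_{\W^\mp}\binom{\HH_{\lambda_3}(M_3)}
{\HH_{\lambda_1}(M_1)\ \HH_{\lambda_2}(M_2)},\qquad \Y\mapsto\Y'.
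\]
\textup{(2)} If $(M_1\boxtimes M_2,\Y)$ is a fusion product of $M_1$ and
$M_2$, then $(\HH_{\lambda_3}(M_1\boxtimes M_2),\Y')$ is a fusion product of
their images. Hence there is a natural isomorphism
\[
\HH_{\lambda_1}(M_1)\boxtimes\HH_{\lambda_2}(M_2)\simeq
\HH_{\lambda_1+\lambda_2}(M_1\boxtimes M_2).
\]
The same statements hold for the simple quotients of $\W^\pm$.
\end{thmB}

The level $\kappa=\frac n{n-1}$, at which $\varepsilon_\pm=0$, is excluded in
\cite{CGNS} and is allowed here.

The idea of the proof is that $\HH_\lambda(M)$ can be identified with $M$ as a
vector space. With $\sigma=\pm1$ and $\gamma=\gamma_\pm$, we then have
\begin{equation}\label{eq:twist}
\Y'(z)=z^{-\sigma\lambda_1\lambda_2/\gamma}\,
\exp\Big(-\frac{\sigma\lambda_1}{\gamma}\sum_{i>0}\frac{H_{-i}}{i}z^i\Big)
\circ\Y(z)\circ J_\sigma(z).
\end{equation}
Here $J_\sigma(z)$ is an operator on $M_1\otimes M_2$ which is, up to a sign,
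the exponential of a bilinear expression in the non-negative modes of $H$; see
\eqref{eq:J}. The functor in the opposite direction contributes the inverses
of the factors on both sides of $\Y(z)$, and this proves the theorem.

The proof in \cite{CGNS} first computes the composite of the two coset
isomorphisms in a free field realization. It then shows that two coset
functors are quasi-inverse, compares them with the cohomology functors, and
follows an intertwining operator through the complex of the iterated
cohomology. Formula \eqref{eq:twist} replaces these steps. Our only input about
$\W$-algebras for Main Theorem 2 is the coset theorem of \cite{CGN}, which is
needed to define the functors. The results of \cite{CGNS} are surveyed in
\cite{N}, and the method is carried over to type $B$ in \cite{FN}.

The ingredients of \eqref{eq:twist} are known. The vanishing argument in
Lemma \ref{lem:space} is standard \cite{FGZ}, and the exponential in that lemma
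is a one-lattice version of the one in \cite[Corollary 3.2]{CGNS}, whose
technique comes from \cite{FST,Sa}. The Gaussian \eqref{eq:gauss} is the
bicharacter by which Borcherds \cite{Bo} constructs lattice vertex algebras,
see also \cite{AB}. Twists of vertex operators on a fixed vector space are
studied in \cite{JKLT}, and $J_\sigma(z)$ is a two-sided form of Li's
$\Delta$-operator \cite{Li}. What we add is that the cohomology functor is such
a twist, for modules and intertwining operators at once.

For Main Theorem 1\,(1) we take the same route as \cite{CGNS}, through the
simple current extension found by Creutzig and Linshaw \cite{CL}. We obtain the
level-rank duality, however, by transposing the Pieri rules of Goodman and
Wenzl \cite{GW}, which avoids conformal embeddings and braid-reversing
equivalences. Part (2) is then deduced from \eqref{eq:twist}, so no tensor
category theory for superalgebras is needed.

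\subsection{Outlook}
Formula \eqref{eq:twist} holds for every vertex superalgebra with a Heisenberg
field as in \S\ref{sec:weight}, provided that $\gamma\neq0$. It does not reach
the critical level, which is treated in \cite{CDS}. It also uses that the
non-negative modes of $H$ commute, so the non-abelian kernels of \cite{CLNS}
require a further idea.

\subsection{Organization}
Section \ref{sec:duality} fixes the categories and recalls the coset theorem.
Formula \eqref{eq:twist} and Main Theorem 2 are proved in Section
\ref{sec:twist}. Section \ref{sec:rational} contains the proof of Main
Theorem 1.

\section{Feigin--Semikhatov duality}\label{sec:duality}

We follow the Koszul sign rule and write $|v|$ for the parity of $v$. A
Heisenberg field of level $\varepsilon$ is an even field
$X(z)=\sum_iX_iz^{-i-1}$ with $[X_i,X_j]=i\varepsilon\delta_{i+j,0}$. We put
\[
E(X,z)=\exp\Big(\sum_{i>0}\frac{X_{-i}}{i}z^i\Big),\qquad
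\omega^X=\frac1{2\varepsilon}X_{-1}^2\mathbf 1\quad(\text{if }\varepsilon\neq0).
\]
We use the Stone--von Neumann theorem \cite[Theorem 1.7.3]{FLM}: if
$\varepsilon\neq0$, then a graded module for the modes $X_i$ whose degrees are
bounded below equals $\C[X_{-1},X_{-2},\dots]\otimes\Omega$, where $\Omega$ is
the joint kernel of the $X_i$ with $i>0$.

\subsection{Weight modules and intertwining operators}\label{sec:weight}
Let $V$ be a vertex superalgebra with conformal vector $\omega$ and a primary
Heisenberg field $H$ of weight one and level $\varepsilon\in\C$. For
$\lambda\in\C$, let $\Cat_\lambda(V)$ be the category of $V$-modules
\[
M=\bigoplus_{m\in\Z}M_{\lambda+m},\qquad H_0|_{M_{\lambda+m}}=\lambda+m,
\]
such that each $M_{\lambda+m}$ is a direct sum of finite dimensional
generalized $L_0$-eigenspaces, with eigenvalues bounded below in each class
modulo $\Z$. We assume that $V$ lies in $\Cat_0(V)$. A \emph{weight module} is
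a direct sum of such modules, one for each class in $\C/\Z$. If
$\varepsilon\neq0$, weight modules are sums of Fock modules, so
$\Cat_\lambda(\W^\pm)$ is the category
$\W^\pm\text{-mod}^{\mathsf{wt}}_{[\lambda]}$ of \cite{CGNS}.

We denote by $I_V\binom{M_3}{M_1\,M_2}$ the superspace of logarithmic
intertwining operators. These are the linear maps
$\Y(z)\colon M_1\otimes M_2\to M_3\{z\}[\log z]$ satisfying lower truncation,
the Jacobi identity and the $L_{-1}$-derivative property \cite{CKM}. They add
charges. A \emph{fusion product} of $M_1$ and $M_2$ is a weight module $P$ with
an even $\Y\in I_V\binom{P}{M_1\,M_2}$ such that
\begin{equation}\label{eq:universal}
\Hom_V(P,N)\to I_V\binom{N}{M_1\ M_2},\qquad f\mapsto f\circ\Y,
\end{equation}
is bijective for every weight module $N$.

Adding a multiple of $\partial H$ to $\omega$ preserves $L_{-1}$ and shifts
$L_0$ by a scalar on each $M_{\lambda+m}$. It therefore changes none of these
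notions.

\subsection{Kazama--Suzuki cosets}
Fix a sign $\sigma=\pm1$ such that
\[
\gamma:=1+\sigma\varepsilon\neq0.
\]
Let $F=\bigoplus_{m\in\Z}\C[\phi_{-1},\phi_{-2},\dots]\ket m$ be the vertex
superalgebra of the lattice $\Z\phi$ with $(\phi|\phi)=\sigma$. The vector
$\ket m$ has parity $m$ and $\phi_0\ket m=\sigma m\ket m$. We choose the signs
of these vectors so that, on the summand generated by $\ket{m_2}$,
\begin{equation}\label{eq:lattice}
Y_F(\ket{m_1},z)=(\sigma z)^{\sigma m_1m_2}E(m_1\phi,z)
\exp\Big(-m_1\sum_{j>0}\frac{\phi_j}{j}z^{-j}\Big)e^{m_1\phi},
\end{equation}
where $e^{m_1\phi}$ replaces $\ket{m_2}$ by $\ket{m_1+m_2}$. The field
$B=H-\sigma\phi$ of $V\otimes F$ has level $\sigma\gamma\neq0$. Its commutant
\[
V'=\Com(B,V\otimes F)
\]
has a conformal vector and a primary Heisenberg field of level
$\varepsilon'=\varepsilon/\gamma$, namely
\begin{equation}\label{eq:prime}
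\omega'=\omega+\omega^\phi-\omega^B,\qquad
H'=\frac{H+\varepsilon\phi}{\gamma}=H-\frac{\sigma\varepsilon}{\gamma}B.
\end{equation}

This applies to $(V,\sigma)=(\W^\pm,\pm1)$, with $\gamma=\gamma_\pm$. We take
the conformal vector $\omega^\pm$ of the Dynkin grading, for which $H^\pm$ is
primary \cite{KRW}.

\begin{theorem}[{\cite[Theorem 1.3 and \S4]{CGN}}]\label{thm:KS}
For $\kappa\neq0$ there are isomorphisms of vertex superalgebras
$\W^\mp\simeq(\W^\pm)'$. They preserve the charge and, on vectors of charge
zero, the conformal weight. They descend to the simple quotients of $\W^\pm$.
\end{theorem}

The compatibility with the gradings is visible from the construction in
\cite{CGN}. The isomorphisms are restrictions of maps of free field algebras
which are linear on the Heisenberg fields and match the lattice vectors of
equal charge.

In charge zero, $\W^\mp$ is spanned by $\mathbf 1$ in weight $0$ and by
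$H^\mp$ in weight $1$. Thus $H'$ corresponds to a multiple of $H^\mp$, and the
multiple is $1$ because charges are preserved. The vector
$u=\omega'-\omega^\mp$ has charge zero and weight two, and $u_{(0)}=0$ on
$\W^\mp$. Skew-symmetry gives
$0=u_{(0)}\omega^\mp=\partial(u-\frac12\partial L_1u)$, so
$u\in\C\,\partial H^\mp$. Hence $(\W^\pm)'$ and $\W^\mp$ have the same
categories $\Cat_\lambda$ and the same intertwining operators. It is therefore
enough to prove Main Theorem 2 for a general pair $(V,V')$.

\section{Relative semi-infinite cohomology as a twist}\label{sec:twist}

In this section $(V,H,\sigma)$ is arbitrary, subject to the assumptions of
Section \ref{sec:duality}.

\subsection{The cohomology functor}\label{sec:functor}
Let $\psi$ be a Heisenberg field of level $-\sigma\gamma$, so that $A=B+\psi$
has level zero. Let $\pi^\psi_{-\lambda}$ be its Fock module with
$\psi_0=-\lambda$ and highest weight vector $v_\lambda$. Let $\Lambda$ be the
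exterior algebra on $b_{-i},c_{-i}$ ($i>0$), where
$[b_i,c_j]=\delta_{i+j,0}$. It is the subalgebra of the $bc$-system generated
by $b$ and $\partial c$, graded by $\deg c=1=-\deg b$.

For $M$ in $\Cat_\lambda(V)$, the relative complex $C_\lambda(M)$ is the kernel
of $A_0$ on $M\otimes F\otimes\pi^\psi_{-\lambda}\otimes\Lambda$, and the
differential is the zero mode of $A(z)c(z)$. The condition $A_0=0$ pairs
$M_{\lambda+m}$ with $\ket m$. Omitting $\ket m$ and $v_\lambda$ from the
notation, we have
\[
C_\lambda(M)=M[\phi_{-i},\psi_{-i},b_{-i},c_{-i}\mid i>0],\qquad
d=\sum_{i>0}(c_{-i}A_i+A_{-i}c_i).
\]
The zeroth cohomology $\HH_\lambda(M)$ is a module over the vertex
superalgebra $\HH_0(V)$.

Let $\lambda_3=\lambda_1+\lambda_2$, let $M_i$ lie in $\Cat_{\lambda_i}(V)$,
and let $\Y\in I_V\binom{M_3}{M_1\,M_2}$. Let $Y_\pi$ be the intertwining
operator of Fock modules with
\begin{equation}\label{eq:fock}
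Y_\pi(v_{\lambda_1},z)v_{\lambda_2}
=z^{-\sigma\lambda_1\lambda_2/\gamma}
E(\sigma\lambda_1\psi/\gamma,z)v_{\lambda_3}.
\end{equation}
As a zero mode, $d$ is a derivation of
$\Y\otimes Y_F\otimes Y_\pi\otimes Y_\Lambda$. This tensor product therefore
induces a map $\Y'$ on cohomology, which has the parity of $\Y$ and satisfies
lower truncation and the Jacobi identity. If $M_1=V$, $\lambda_1=0$ and $\Y$ is
the action of $V$ on $M$, then $\Y'$ is the action of $\HH_0(V)$ on
$\HH_\lambda(M)$.

\begin{remark}\upshape
These are the definitions of \cite[\S6]{CGNS}. In the notation used there,
$\epsilon^2=1/\gamma_+$, $\phi=\phi^\pm$ and $\psi=-\epsilon^{\mp1}\phi^\mp$.
The functors $\HH^{\mathsf{rel}}_{+,\epsilon\lambda}$ and
$\HH^{\mathsf{rel}}_{-,\epsilon\lambda}$ are our $\HH_\lambda$ for $\W^+$ and
our $\HH_{\epsilon^2\lambda}$ for $\W^-$.
\end{remark}

\subsection{The underlying vector space}
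Define $\iota\colon M\to C_\lambda(M)$ and $p\colon C_\lambda(M)\to M$ by
\[
\iota(w)=\exp\Big(\sum_{i>0}\frac{H_i\phi_{-i}}{i}\Big)w,\qquad
p\colon\ \phi_{-i},b_{-i},c_{-i}\mapsto0,\quad\psi_{-i}\mapsto-H_{-i}.
\]
The exponential is a finite sum, because the $H_i$ with $i>0$ preserve the
charge and lower the conformal weight.

\begin{lemma}\label{lem:space}
The image of $\iota$ is the joint kernel $\Omega$ of the $B_i$ $(i>0)$ on
$M[\phi_{-i}\mid i>0]$. The maps $\iota$ and $p$ induce mutually inverse linear
isomorphisms between $M$ and $\HH_\lambda(M)$.
\end{lemma}

\begin{proof}
For $i>0$ we have $B_i=H_i-i\,\partial/\partial\phi_{-i}$. So $\iota(w)$ is the
unique element of $\Omega$ with constant term $w$.

By the Stone--von Neumann theorem for $B$,
\[
C_\lambda(M)=\C[B_{-i},\psi_{-i},b_{-i},c_{-i}\mid i>0]\otimes\Omega.
\]
The odd operator
$\delta=\frac{\sigma}{2\gamma}\sum_{i\neq0}(B_{-i}-\psi_{-i})b_i$ satisfies
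\[
d\delta+\delta d=\sum_{i>0}\Big(\frac\sigma\gamma(B_{-i}B_i-\psi_{-i}\psi_i)
+i(c_{-i}b_i+b_{-i}c_i)\Big).
\]
The right-hand side is the grading operator for which each variable with index
$-i$ has degree $i$. Thus the components of positive degree are acyclic. The
component of degree zero is $\Omega$, and $d$ vanishes on it. Hence $\iota$
induces an isomorphism onto the cohomology.

Finally $pc_{-i}=pA_{-i}=0$ for $i>0$, so $pd=0$. Since $p\iota=\mathrm{id}$,
the map $p$ induces the inverse.
\end{proof}

In particular $\HH_0(V)=V'$ as vertex superalgebras. Moreover $\Y'$ has the
derivative property for $L'_{-1}$, and so is an intertwining operator for $V'$.
Indeed, the tensor product has this property for the total $L_{-1}$, and on a
vector $x\in\Omega$ the total $L_{-1}$ differs from $L_{-1}'$ by the coboundary
\[
(L^B_{-1}+L^\psi_{-1})x=\frac{\sigma\lambda}{\gamma}A_{-1}x
=\frac{\sigma\lambda}{\gamma}\,d(b_{-1}x).
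\]

From now on we use Lemma \ref{lem:space} to regard $\HH_\lambda(M)$ as a
$V'$-module $M'$ \emph{on the vector space $M$}. The functor $\HH_\lambda$ then
sends each morphism to the same linear map. Put $\lambda'=\lambda/\gamma$. We
apply the second expression for $H'$ in \eqref{eq:prime} to the non-negative
modes and the first to the negative modes, and find
\begin{equation}\label{eq:modes}
H'_0-\lambda'=H_0-\lambda,\qquad H'_i=H_i,\qquad H'_{-i}=H_{-i}/\gamma,
\qquad(i>0).
\end{equation}
For $w\in M_{\lambda+m}$, the new parity and the new conformal grading are
\begin{equation}\label{eq:gradings}
|w|'=|w|+m,\qquad
L_0'w=L_0w+\frac\sigma2\Big(m^2-\frac{\lambda^2}{\gamma}\Big)w.
\end{equation}
Hence $M'$ lies in $\Cat_{\lambda'}(V')$, and $V'$ satisfies the assumptions of
\S\ref{sec:weight}.

\subsection{The twist formula}
On a module $M$ in $\Cat_\lambda(V)$ put $h_0=H_0-\lambda$ and $h_i=H_i$ for
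$i>0$. These operators commute with each other. By \eqref{eq:modes}, they are
the same for $M$ and for $M'$. On $M_1\otimes M_2$ consider the locally
nilpotent operator
\[
Q(z)=\sum_{\substack{i,j\geq0\\ i+j>0}}q_{ij}\,z^{-i-j}\,h_i\otimes h_j,\qquad
q_{ij}=(-1)^{i-1}\frac{(i+j-1)!}{i!\,j!}.
\]
For homogeneous $u\in M_1$ and $v\in M_2$ with $h_0u=m_1u$ and $h_0v=m_2v$, set
\begin{equation}\label{eq:J}
J_\sigma(z)(u\otimes v)=(-1)^{m_1|v|}\,(\sigma z)^{\sigma m_1m_2}\,
e^{\sigma Q(z)}(u\otimes v).
\end{equation}

\begin{theorem}\label{thm:twist}
Formula \eqref{eq:twist} holds for every $\Y\in I_V\binom{M_3}{M_1\,M_2}$.
\end{theorem}

\begin{proof}
We first compute in $F$. Let $s_i,t_i$ ($i>0$) be commuting formal variables,
put $s_0=m_1$ and $t_0=m_2$, and set
\[
\ket s=\exp\Big(\sum_{i>0}\frac{s_i\phi_{-i}}{i}\Big)\ket{m_1},\qquad
\ket t=\exp\Big(\sum_{j>0}\frac{t_j\phi_{-j}}{j}\Big)\ket{m_2}.
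\]
Then $\phi_j\ket t=\sigma t_j\ket t$ for all $j\geq0$. Let $G$ be the
coefficient of $\ket{m_1+m_2}$ in $Y_F(\ket s,z)\ket t$. For $i>0$ we have
$i\,\partial_{s_i}\ket s=\phi_{-i}\ket s$. The field of this vector is the
normally ordered product of $\partial_z^{i-1}\phi(z)/(i-1)!$ and
$Y_F(\ket s,z)$, and the negative modes of $\phi$ in this product do not
contribute to the coefficient of $\ket{m_1+m_2}$. Therefore
\[
\partial_{s_i}G=\frac\sigma i\sum_{j\geq0}\binom{-j-1}{i-1}z^{-i-j}t_j\,G
=\sigma\sum_{j\geq0}q_{ij}z^{-i-j}t_j\,G .
\]
The value of $G$ at $s_1=s_2=\dots=0$ is given by \eqref{eq:lattice}. Since
$q_{0j}=-1/j$, we conclude that
\begin{equation}\label{eq:gauss}
G=(\sigma z)^{\sigma m_1m_2}
\exp\Big(\sigma\sum_{i+j>0}q_{ij}z^{-i-j}s_it_j\Big).
\end{equation}

By Lemma \ref{lem:space},
\[
\Y'(z)(u\otimes v)=p\big((\Y\otimes Y_F\otimes Y_\pi\otimes Y_\Lambda)
(\iota u,z)\,\iota v\big).
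\]
The vectors $\iota u$ and $\iota v$ arise from $u\otimes\ket s$ and
$v\otimes\ket t$ by substituting the commuting operators $h_i\otimes1$ and
$1\otimes h_j$ for $s_i$ and $t_j$. In the factor $F$, the map $p$ extracts
\eqref{eq:gauss}. Together with the sign $(-1)^{m_1|v|}$ from moving $\ket s$
past $v$, this gives $J_\sigma(z)$. In the factor $\pi^\psi$, the map $p$
replaces $\psi_{-i}$ by $-H_{-i}$ in \eqref{eq:fock}. This gives the factor to
the left of $\Y(z)$ in \eqref{eq:twist}. The factor $\Lambda$ contributes $1$.
\end{proof}

Since $1-\sigma\varepsilon'=1/\gamma$, the whole construction can be repeated
with $(V,\sigma,\gamma,\lambda)$ replaced by $(V',-\sigma,1/\gamma,\lambda')$.
We mark the result by a double prime.

\begin{corollary}\label{cor:inverse}
We have $(V'',H'',\omega'')=(V,H,\omega)$, $M''=M$ and $\Y''=\Y$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:twist} twice. By \eqref{eq:modes}, the left factor in the
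second step is
\[
z^{\sigma\gamma\lambda_1'\lambda_2'}E(\sigma\gamma\lambda_1'H',z)
=z^{\sigma\lambda_1\lambda_2/\gamma}E(\sigma\lambda_1H/\gamma,z),
\]
which is the inverse of the left factor in the first step. Both steps have the
same $Q(z)$, $m_1$ and $m_2$. By \eqref{eq:gradings}, the product of the two
right factors is thus the scalar
\[
(-1)^{m_1|v|}(\sigma z)^{\sigma m_1m_2}\cdot
(-1)^{m_1(|v|+m_2)}(-\sigma z)^{-\sigma m_1m_2}=1.
\]
Hence $\Y''=\Y$. Parities are restored by \eqref{eq:gradings}. Taking for $\Y$
the vertex operators of $V$ and of $M$, we get $V''=V$ and $M''=M$. Finally,
applying $p$ to \eqref{eq:prime} shows that, as vectors of $V$,
\[
H'=H/\gamma,\qquad\omega'=\omega-\frac{\sigma}{2\gamma}H_{-1}^2\mathbf 1.
\]
So $H''=H$ and
$\omega''=\omega'+\frac{\sigma\gamma}{2}(H'_{-1})^2\mathbf 1=\omega$.
\end{proof}

\subsection{Relation to fusion products}

\begin{proof}[Proof of Main Theorem 2]
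Corollary \ref{cor:inverse} applies to $(V,\sigma)$ and to $(V',-\sigma)$. It
shows that $M\mapsto M'$ is an isomorphism of categories
$\Cat_\lambda(V)\simeq\Cat_{\lambda'}(V')$ and that $\Y\mapsto\Y'$ is
bijective. This proves (1).

Let $(P,\Y)$ be a fusion product of $M_1$ and $M_2$. The projection of $P$ onto
its summand in $\Cat_{\lambda_3}(V)$ fixes $\Y$, so it is the identity by
\eqref{eq:universal}. Thus $P$ lies in $\Cat_{\lambda_3}(V)$. Morphisms from
$P'$ and intertwining operators from $M_1'\otimes M_2'$ take values in the
charges $\lambda_3'+\Z$. It is therefore enough to test the universal property
of $(P',\Y')$ on the modules $N'$ with $N$ in $\Cat_{\lambda_3}(V)$. For these,
the map $f\mapsto f\circ\Y'=(f\circ\Y)'$ is the composite of the bijections
\[
\Hom_{V'}(P',N')=\Hom_V(P,N)\xrightarrow{\ \simeq\ }I_V\binom{N}{M_1\ M_2}
\xrightarrow{\ \simeq\ }I_{V'}\binom{N'}{M_1'\ M_2'}.
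\]
This proves (2); naturality follows from the universal property. By Theorem
\ref{thm:KS}, we may take for $V$ either $\W^\pm$ or its simple quotient.
\end{proof}

\begin{remark}\upshape
The proof is unchanged if fusion products are taken in full subcategories which
decompose over $\C/\Z$ and correspond to each other under the functors
$\HH_\lambda$. This is the setting of \cite[Corollary 6.5]{CGNS}.
\end{remark}

\section{Fusion rules: the rational case}\label{sec:rational}

We now take $\kappa=\frac{n+r}{n-1}$ in lowest terms, so that
$\varepsilon_+=\frac rn$ and $\gamma_+=\frac{n+r}{n}$. A fusion ring has the
simple weight modules, up to parity, as its basis. Its structure constants are
the dimensions of the spaces of intertwining operators. We shall present both
fusion rings as quotients of one graded ring.

\subsection{Fusion rules of affine vertex algebras}
In this subsection $r$ and $n$ are arbitrary positive integers. Let
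$\Par_{r,n}$ be the set of non-increasing integer sequences
$\mu=(\mu_i)_{i\in\Z}$ with $\mu_{i+r}=\mu_i-n$. These are the cylindric shapes
of \cite{P}. Put
\[
\bar\mu=\sum_{i=1}^{r-1}(\mu_i-\mu_{i+1})\varpi_i\in P^n_+(r),\qquad
|\mu|=\mu_1+\dots+\mu_r.
\]
The map $\mu\mapsto(\bar\mu,|\mu|)$ is a bijection onto the pairs
$(\nu,a)\in P_+^n(r)\times\Z$ with $\pi_{P/Q}(\nu)=a$ in $\Z_r$. Hence the
elements $[\mu]=[L(\bar\mu)]\,t^{|\mu|}$ form a basis of a graded subring
\[
R_{r,n}\subset\K(L_n(\sll_r))[t^{\pm1}].
\]
Here $L_n(\sll_1)=\C$ and $\varpi_0=\varpi_r=0$. Put
$\ee_k=[L(\varpi_k)]t^k$ for $1\leq k\leq r$, and $\hh_k=[L(k\varpi_1)]t^k$ for
$1\leq k\leq n$. The classes of the fundamental weights generate
$\K(L_n(\sll_r))$, so the $\ee_k$ and $\ee_r^{-1}$ generate $R_{r,n}$. The
Pieri rules of \cite{GW}, see also \cite[\S4.2]{Sal}, state that
\begin{equation}\label{eq:pieri}
\ee_k[\mu]=\sum_{\mu_i\leq\xi_i\leq\mu_i+1}[\xi],\qquad
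\hh_k[\mu]=\sum_{\mu_i\leq\xi_i\leq\mu_{i-1}}[\xi].
\end{equation}
Both sums run over the $\xi\in\Par_{r,n}$ with $|\xi|=|\mu|+k$ that satisfy the
inequalities for all $i$. In particular $\ee:=\ee_r=t^r$ and $\hh:=\hh_n$
permute the basis, by $(\ee\mu)_i=\mu_i+1$ and $(\hh\mu)_i=\mu_{i-1}$. The next
lemma is a graded form of the level-rank duality of \cite{GW}.

\begin{lemma}\label{lem:levelrank}
There is a ring isomorphism $\tau\colon R_{r,n}\to R_{n,r}$ which preserves the
bases and interchanges $\ee$ and $\hh$.
\end{lemma}

\begin{proof}
The diagram $\{(i,j)\in\Z^2\mid j\leq\mu_i\}$ of $\mu$ is invariant under
translation by $(r,-n)$. Transposing diagrams gives a bijection
$\Par_{r,n}\to\Par_{n,r}$, hence an additive isomorphism $\tau$, and
$\tau(1)=1$. By \eqref{eq:pieri}, multiplication by $\ee_k$ adds $k$ translation
classes of boxes with no two boxes in one row. Multiplication by $\hh_k$ does
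the same with no two boxes in one column. Hence $\tau(\ee_kx)=\hh_k\tau(x)$ and
$\tau(\hh_kx)=\ee_k\tau(x)$ for all $x$. Since the $\ee_k$ and $\ee_r^{-1}$
generate $R_{r,n}$, the map $\tau$ is multiplicative.
\end{proof}

\subsection{Fusion rules of subregular $\W$-algebras}
For $r\geq2$ let $\Wpr$ be the simple principal $\W$-algebra of $\sll_r$ at
level $-r+\frac{n+r}{r+1}$, and for $r=1$ let $\Wpr=\C$. It is $C_2$-cofinite
and rational \cite{Ar1,Ar2}. Its simple modules $\LW(\nu)$, where
$\nu\in P^n_+(r)$, have the fusion rules of $L_n(\sll_r)$ \cite{FKW,AvE1,C} and
the lowest conformal weights
\begin{equation}\label{eq:weights}
\wt\LW(\nu)=\frac{r+1}{2(n+r)}(\nu|\nu+2\rho)-(\nu|\rho).
\end{equation}
The coprimality assumption forces $nr$ to be even. For $a\in\Z_{nr}$ we write
$V_a$ for the module $V_{a/\sqrt{nr}+\sqrt{nr}\Z}$ over the lattice vertex
algebra $V_0=V_{\sqrt{nr}\Z}$.

\begin{proposition}\label{prop:dec}
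If $r=0$, then $\Wsb=\C$. If $r\geq1$, then $\Wsb$ is an extension of
$\Wpr\otimes V_0$ of the form
\[
\Wsb\simeq\bigoplus_{i\in\Z_r}\LW(n\varpi_i)\otimes V_{ni},
\]
where $H^+\in V_0$ and the charges on $V_a$ are $\frac an+r\Z$.
\end{proposition}

\begin{proof}
For $r\geq3$ this is \cite[Theorem 9.4]{CL}. For $r\leq2$ we use the growth of
characters. The idea is that of \cite{AvEM}, and it is applied to $r=2$ in
\cite[\S4.3]{CGNS}.

Say that a vertex algebra has growth at most $g$ if the logarithm of
$\operatorname{tr}e^{-xL_0}$ is at most $(g+o(1))\pi^2/6x$ as $x\downarrow0$.
The Heisenberg and the universal Virasoro vertex algebras have growth $1$. The
algebra $\Wsb$ is a quotient of the reduction of an admissible affine vertex
algebra. By \cite{KW}, see also \cite[\S4]{AvEM}, its growth is at most
\[
\dim\sll_n^{f_{\mathrm{sub}}}-\frac{n\dim\sll_n}{(n+r)(n-1)}
=\frac{r(n+1)}{n+r}.
\]
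This is $0$ for $r=0$ and less than $2$ for $r=1,2$. Put $T=\omega^+$ if $r=0$,
and $T=\omega^+-\omega^{H^+}$ otherwise. By the bound, $T$ does not generate a
universal Virasoro vertex algebra. The central charge of $\omega^+$ is
$-((n-1)\kappa-n)(n(n-2)\kappa-n^2+1)/\kappa$ \cite{KRW}. So $T$ has central
charge $0$ if $r\leq1$, and that of the $(3,n+2)$ minimal model $\Wpr$ if
$r=2$. At these values the universal algebra has only one non-zero proper
ideal. Hence $T=0$ if $r\leq1$, and $T$ generates $\Wpr$ if $r=2$. This settles
$r=0$.

For $r=1,2$ write $\Wsb=\bigoplus_mC_m\otimes\pi_m$, where $\pi_m$ is the Fock
module of charge $m$. As $\Wsb$ is simple, it has no zero divisors, the $m$
with $C_m\neq0$ form a group, and these $C_m$ are simple $C_0$-modules
\cite[\S3]{CKLR}. The algebra $\Wsb$ is strongly generated by fields of charge
zero and two fields of charges $\pm1$ and weight $n/2$. It is $C_2$-cofinite
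\cite{Ar1}, so it differs from $C_0\otimes\pi_0$. Thus all $C_m$ are non-zero,
and $C_1$ has lowest weight $\frac n2-\frac n{2r}$.

If $r=1$, then $T=0$ gives $C_0=\C$, and so $C_m=\C$ for all $m$. If $r=2$,
then \eqref{eq:weights} gives $\wt\LW(j\varpi_1)<n/4$ for $j<n$, so $C_1$ is a
sum of copies of the simple current $\LW(n\varpi_1)$. A summand
$\LW(j\varpi_1)$ of $C_0$ has a non-zero product with $C_1$, and so produces a
summand $\LW((n-j)\varpi_1)$ of $C_1$. Hence $j=0$. As the weight zero space is
$\C\mathbf 1$, we get $C_0=\Wpr$. The fusion rules now give
$C_m\simeq\LW(n\varpi_1)^{\boxtimes m}$. In both cases the commutant of $C_0$ is
$\bigoplus_{m\in r\Z}\pi_m$. It has no zero divisors, so it is $V_0$ by
\cite{LX}.
\end{proof}

We use the basic theorem on simple current extensions in the following form,
see \cite{KO} and \cite[Theorems 2.59, 3.65, Propositions 2.65, 4.5]{CKM}. Let
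$U$ be a simple, self-dual, rational and $C_2$-cofinite vertex operator algebra
of CFT type. Let $S$ be a simple current of order $r$ such that the group
generated by $S$ acts freely on the simple $U$-modules, and let
$W=\bigoplus_{i\in\Z_r}S^{\boxtimes i}$ be a simple $\frac12\Z$-graded vertex
algebra extending $U$. Then $W$ is rational, and $X\mapsto W\boxtimes_UX$ is a
bijection from the $S$-orbits of the simple $U$-modules satisfying
\begin{equation}\label{eq:local}
\wt(S\boxtimes X)-\wt S-\wt X\in\Z
\end{equation}
to the simple $W$-modules. This induction preserves fusion products.

\begin{proof}[Proof of Main Theorem 1\,\textup{(1)}]
The case $r=0$ is clear from Proposition \ref{prop:dec}. For $r\geq1$ take
$U=\Wpr\otimes V_0$ and $S=\LW(n\varpi_1)\otimes V_n$. The action is free
because $n$ has order $r$ in $\Z_{nr}$.

We evaluate \eqref{eq:local} for $X=\LW(\bar\mu)\otimes V_a$. Put
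$y=\mu_r-|\mu|/r$. Up to constants independent of $\mu$, replacing $\mu$ by
$\hh\mu$ increases $(\bar\mu|\bar\mu+2\rho)$ by $2(n+r)y$ and $(\bar\mu|\rho)$
by $ry$. By \eqref{eq:weights}, the first tensor factor thus contributes $y$ to
\eqref{eq:local}. The second contributes $a/r$ modulo $\Z$. So the condition is
$a\equiv|\mu|\pmod r$.

It follows that the simple $\Wsb$-modules are
\[
M(\mu)=\Wsb\boxtimes_U\big(\LW(\bar\mu)\otimes V_{|\mu|}\big),\qquad
(\mu\in\Par_{r,n}).
\]
Two of them are isomorphic exactly when the labels lie in one $\hh$-orbit; the
periodicity of $V_a$ is accounted for by $\hh^r=t^{nr}$. Since induction
preserves fusion products, Lemma \ref{lem:levelrank} gives isomorphisms of
rings with bases
\[
\K(\Wsb)\simeq R_{r,n}/(\hh-1)\simeq R_{n,r}/(t^n-1)\simeq\K(L_r(\sll_n)).
\qedhere
\]
\end{proof}

\subsection{Fusion rules of principal $\W$-superalgebras}
It remains to see how $\HH_\lambda$ depends on $\lambda$. Take $\sigma=1$, so
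that $\gamma=1+\varepsilon$. The spectral flow $M^\Delta$ of a $V$-module $M$
is the same vector space with the action $Y_M(\Delta(z)\,\cdot\,,z)$, where
\[
\Delta(z)=z^{H_0}\exp\Big(\sum_{i>0}q_{i0}H_iz^{-i}\Big)
\]
is Li's operator \cite{Li}. Spectral flow preserves simplicity and increases
$H_0$ by $\varepsilon$. It changes neither the other modes of $H$ nor the
action of the commutant of $H$. Statements of the following kind appear in
\cite{FST,FN}.

\begin{lemma}\label{lem:flow}
For $M$ in $\Cat_\lambda(V)$, we have
$\HH_{\lambda+\gamma}(M^\Delta)=\HH_\lambda(M)$ up to parity.
\end{lemma}

\begin{proof}
Passing from $(M,\lambda)$ to $(M^\Delta,\lambda+\gamma)$ lowers $h_0$ by $1$
and preserves the other $h_i$. By \eqref{eq:J}, this multiplies the operator
$J_1(z)$ on $V\otimes M$ by $\Delta(z)^{-1}\otimes1$. In \eqref{eq:twist} this
cancels the spectral flow.
\end{proof}

\begin{proof}[Proof of Main Theorem 1\,\textup{(2)}]
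We have $\Wspr\simeq(\Wsb)'$ by Theorem \ref{thm:KS}. For $r=0$ this is $\C$
and the assertion is trivial. For $r\geq1$ put
\[
N(\mu)=\HH_{|\mu|/n}(M(\mu)),\qquad(\mu\in\Par_{r,n}).
\]
The category $\Cat_\lambda(\Wsb)$ is zero unless $\lambda=a/n$ with $a\in\Z$.
Since $\hh$ has degree $n$, its simple objects are then the $M(\mu)$ with
$|\mu|=a$, each occurring once. By Main Theorem 2, the non-zero categories for
$\Wspr$ are the $\Cat_{a/(n+r)}(\Wspr)$. They are semisimple, and their simple
objects are the $N(\mu)$ with $|\mu|=a$, each occurring once.

The integers $a$ and $a+n+r$ give the same category, so we must match the two
lists. The simple module $M(\mu)^\Delta$ contains
$\LW(\bar\mu)\otimes V_{|\mu|+r}$. Hence
$M(\mu)^\Delta\simeq M(\ee\mu)\simeq M(\ee\hh\mu)$, and Lemma \ref{lem:flow}
gives $N(\ee\hh\mu)\simeq N(\mu)$ up to parity. As $\ee\hh$ has degree $n+r$,
the simple $\Wspr$-modules correspond to the $\ee\hh$-orbits in $\Par_{r,n}$.

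Intertwining operators add charges, so the product of $N(\mu)$ and $N(\eta)$
involves only the $N(\xi)$ with $|\xi|=|\mu|+|\eta|$. By Main Theorem 2, the
coefficient of $N(\xi)$ equals that of $M(\xi)$ in $M(\mu)\boxtimes M(\eta)$,
which is the coefficient of $[\xi]$ in $[\mu][\eta]$. With Lemma
\ref{lem:levelrank} we obtain isomorphisms of rings with bases
\[
\K(\Wspr)\simeq R_{r,n}/(\ee\hh-1)\simeq
R_{n,r}\big/\big([L(r\varpi_1)]\,t^{n+r}-1\big).
\]
The $n$-th power of $[L(r\varpi_1)]\,t^{n+r}$ is $t^{n(n+r)}$. The last ring,
with its basis, is therefore the one in the statement.
\end{proof}

\end{document}
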